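\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\lb}{\overline{\ell}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\ }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{\textbf{THE EXACT DOMAIN OF\\ ROBUST TECHNOLOGY REGULATION}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adaptive sandbox lets a firm develop a technology untaxed up to a limit that moves with public information. Koh and Sanguanmoo showed that it has the best payoff guarantee across learning processes when the firm is less risk-averse than the regulator, and that it dominates those robust mechanisms that are regular. We remove both restrictions. (i) \emph{Robustness}: for finitely many unordered states and a rich public signal, we give a necessary and sufficient condition on the firm's payoffs for the sandbox to be robust. With two states it is one inequality comparing the remaining upside with the marginal downside. (ii) \emph{Dominance}: on this maximal domain of preferences, if the regulator learns and returns diminish, the sandbox dominates \emph{every} other robust mechanism. (iii) \emph{Sharpness}: with two states and smooth or discrete payoffs, diminishing returns are also necessary for this conclusion. It can fail on the original domain, and when the regulator does not learn.
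\end{abstract}

\section{Introduction}

Britain's Merchant Shipping Act of 1876 put a load line on the hulls of cargo ships. Such a line tells an owner how deep he may load and leaves him free to load less. Every ceiling extends this one-sided trust: it presumes that when the regulated party holds back of its own accord, society would have wanted it to. For a firm that develops an unfamiliar technology, and learns privately as it goes, when is the presumption right?

Koh and Sanguanmoo (2024), henceforth KS, give a sufficient condition. Their technology is either beneficial or harmful, and the firm's utility is a convex transformation of the regulator's. Their \emph{adaptive sandbox} charges nothing until the level at which the regulator, using public information alone, would stop, and forbids going further. Their Theorem 1 shows that no mechanism has a better guarantee across the firm's learning processes. Their Theorem 2 shows that the sandbox dominates the robust mechanisms that are \emph{regular}, meaning that the tax path is single-peaked or single-dipped.

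This leaves two questions. Firms differ from society in patience and market share as well as in risk appetite, so for exactly which firms is the sandbox robust? And can it be singled out without restricting the shape of its rivals? We answer both, and the first answer is the key to the second.

\paragraph{Outline of results.}\mbox{}

\step{Robustness.} We identify a condition on payoffs, \emph{alignment}, which makes the sandbox robust under every public signal. Under every sufficiently rich public signal it is also necessary (Theorem~\ref{thm:robust}). States need not be ordered, and apart from one beneficial and one harmful state, payoffs need not be monotone. In the setting of KS, alignment says that the ratio of remaining upside to marginal downside is at least as high for the firm as for society (Theorem~\ref{thm:closed}).

\step{Dominance.} Ask a mechanism to be robust to all aligned firms, as the sandbox is. If the regulator learns and returns diminish, its tax can never rise before the limit. Regularity thus becomes a conclusion, and the sandbox dominates every other robust mechanism, on any compact technology space (Theorem~\ref{thm:dom}).

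\step{The importance of each hypothesis.} In the smooth or discrete two-state model, this unrestricted dominance holds if and only if returns diminish (Theorem~\ref{thm:converse}). It can fail on the preference class of KS (Example~\ref{ex:KS}) and without public learning (Example~\ref{ex:nolearn}).

\paragraph{Related literature.}
The model, the sandbox, and the idea of proving robustness by showing that every voluntary stop is welcome are due to KS. So are the device of testing a mechanism with a rare private signal and the comparison of the sandbox with subsidies. KS remark that their results extend to ordered states. Koh and Sanguanmoo (2026) add learning by waiting, and keep two states and the convex transformation. Neither paper gives a necessary condition on preferences.

Alignment is a comparative static for stopping. Known sufficient conditions for stopping later involve risk aversion (B\"auerle and Rieder, 2017; Keller, Nov\'ak and Willems, 2019; KS) or patience (Quah and Strulovici, 2013). Our condition resembles the interval dominance order of Quah and Strulovici (2009), imposed under every belief about the state and a random deadline. Its dual form is in the spirit of the deviation rules of de Oliveira and Lamba (2025) and Makris and Renou (2023), who ask which choices of a single agent can be rationalized by some information.

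Finally, Frankel (2014) and Alonso, Gan and Hu (2026) study delegation under unknown preferences. The latter show in a static model that filling the holes of a delegation set improves its worst case. Theorem~\ref{thm:dom} has a similar flavor, but covers taxes and dynamic learning, and ranks mechanisms away from the worst case as well.

\section{Model}

\paragraph{Technology and uncertainty.}
The state $\theta$ lies in a finite set $\Theta\supseteq\{0,1\}$. Technology levels form a compact set $\Ls\subset[0,\infty)$ with $0\in\Ls$ and $L:=\max\Ls>0$. Intervals of levels are intersected with $\Ls$. For $l<L$ put $l^+:=\inf\,(l,L]$, which is the next level if there is one and is $l$ otherwise. Filtrations are complete, and right-continuous wherever $l^+=l$.

\paragraph{Learning.}
The principal (the regulator, she) observes a filtration $\G=(\G_l)_{l\in\Ls}$. As in KS, public information never rules out a state: $\pi(\theta):=\Pr(\theta\mid\G_L)>0$ a.s.\ for each $\theta$. A \emph{learning process} of the agent (the firm, he) is any filtration $\F\supseteq\G$ on an extension of the probability space. He may thus learn about future public signals as well as about the state.

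\paragraph{Preferences.}
Stopping at $l$ gives the principal $v(\theta,l)$ and the agent $u(\theta,l)$. Both are continuous in $l$ and vanish at $l=0$. We assume that $v(1,\cdot)$ is strictly increasing and that $v(0,\cdot)$ and $u(0,\cdot)$ are strictly decreasing. Any such $u$ is a \emph{preference}. We write $v_\tau:=v(\theta,\tau)$, $u_\tau:=u(\theta,\tau)$ and $V(\mu,l):=\sum_\theta\mu(\theta)v(\theta,l)$. KS take $\Theta=\{0,1\}$ and
\[
\UU^{\mathrm{KS}}:=\{g\circ v:\ g\text{ convex and strictly increasing},\ g(0)=0\}.
\]

\paragraph{Adaptive mechanisms.}
A mechanism $\phi$ charges $\phi_l\in(-\infty,+\infty]$ for stopping at $l$. It is $\G$-progressive with lower semicontinuous paths, $\sup_l\phi_l^-$ is integrable, and some $\G$-stopping level has an integrable tax.\footnote{KS use a class (D) condition and also allow the value $-\infty$. Our integrability condition makes the agent's problem well posed under every $\F$, and quotas can be written using $+\infty$ alone. KS also let the agent refuse to take part. He never needs to refuse the sandbox, since stopping at $0$ is free. When the value $V^*$ below is positive, a mechanism that is robust in their sense is never refused, so it is robust with participation suppressed.} Mechanisms are \emph{equivalent} if they differ by a $\G_0$-measurable lump sum.

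\paragraph{Agent's problem.}
The agent maximizes $\Ex[u_\tau-\phi_\tau]$ over $\F$-stopping levels. Following KS, he picks the largest maximizer $\tau$, which exists by Lemma~\ref{lem:exist}. The principal gets $W(\phi,\F,u):=\Ex[v_\tau]$.

\paragraph{Desiderata.}
Let $V^*$ be the maximum of $\Ex[v_\tau]$ over $\G$-stopping levels. Like KS, we assume that the maximizer $\lb$ is unique. No mechanism yields more than $V^*$ when $\F=\G$, and a quota at $\lb$ always yields $V^*$. So $V^*$ is the best guarantee whatever the preferences.

Call $\phi$ \emph{learning-robust} for $u$ if $W(\phi,\F,u)\ge V^*$ for all $\F$, and \emph{dually-robust} on a set $\UU$ if this holds for every $u\in\UU$. Say that $\phi$ \emph{dominates} $\phi'$ on $\UU$ if $W(\phi,\F,u)\ge W(\phi',\F,u)$ for all $\F$ and all $u\in\UU$, strictly for some pair.

Our necessity results use one or both of two richness conditions. They say that the limit can always arrive soon, and can always arrive late.
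\begin{itemize}
\item[(R1)] For all levels $r<t$, $\Pr(\lb\le t\mid\G_r)>0$ a.s.
\item[(R2)] $\Pr(\lb>0)>0$, and for all levels $r<t<L$, $\Pr(\lb>t\mid\G_r)>0$ a.s.\ on $\{\lb>r\}$.
\end{itemize}
The standing assumptions of KS imply (R1) whenever the principal learns at all. Appendix~\ref{app:prelim} checks this and gives Gaussian and other signals that satisfy both conditions.

\section{Robust and dominant regulation}\label{sec:main}

The \emph{adaptive sandbox} $\phi^*$ sets $\phi^*_l=0$ for $l\le\lb$ and $\phi_l^*=+\infty$ for $l>\lb$.

\subsection{Robustness}
A \emph{scenario} at level $s$ is a joint law $Q$ of the state $\theta$ and a deadline $C\in[s,L]$. Going on until $r\ge s$, or until the deadline if it comes first, gives the agent and the principal the gains
\[
F(r):=\Ex_Q\big[u(\theta,r\wedge C)-u(\theta,s)\big],\qquad
H(r):=\Ex_Q\big[v(\theta,r\wedge C)-v(\theta,s)\big].
\]

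\begin{definition}[Alignment]
A preference $u$ is \emph{aligned} if, in every scenario at every level $s$,
\begin{equation}\label{eq:align}
F(r)\le0\ \text{ for all }r\ge s\quad\Longrightarrow\quad H(L)\le0.
\end{equation}
The set of aligned preferences is $\UU^*$.
\end{definition}

The definition involves only $u$ and $v$. No filtration appears in it.

\begin{theorem}[Robustness]\label{thm:robust}
Consider the following statements about a preference $u$.
\begin{itemize}
\item[(i)] $u$ is aligned.
\item[(ii)] For every level $s$ and every $\varepsilon>0$ there are finitely many levels $r_i\ge s$ and weights $\lambda_i\ge0$ such that, for all $\theta$ and all $c\ge s$,
\begin{equation}\label{eq:cert}
v(\theta,c)-v(\theta,s)\le\varepsilon+\sum_i\lambda_i\big[u(\theta,r_i\wedge c)-u(\theta,s)\big].
\end{equation}
\item[(iii)] The sandbox $\phi^*$ is learning-robust for $u$.
\end{itemize}
Then (i) and (ii) are equivalent, and they imply (iii) for every $\G$. Under (R1) and (R2) all three are equivalent, so $\phi^*$ is dually-robust on $\UU$ if and only if $\UU\subseteq\UU^*$.
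\end{theorem}

The sum in \eqref{eq:cert} equals $\int_s^c\kappa(l)\,u(\theta,dl)$ for a nonincreasing step function $\kappa\ge0$. Thus (ii) asks for one way of discounting the agent's marginal payoffs that bounds society's gain in every state. We sketch the argument here; all proofs are in the appendix.

\step{Step 1: Every stop generates a scenario.} When the agent stops at $s$, his belief about $(\theta,\lb)$ is a scenario. He could have gone on to any $r\wedge\lb$ for free, so $F\le0$. By \eqref{eq:align}, the principal prefers his stop to $\lb$.

\step{Step 2: Every scenario can be generated.} Under (R1) and (R2), a private signal at $s$ can approximate any scenario while making later public news almost useless to the agent. If this signal has probability of order $\varepsilon$, an unwelcome stop costs the principal an amount of order $\varepsilon$. She gains only $o(\varepsilon)$ from the agents who do not receive it, because $\lb$ was already optimal.\hfill$\diamondsuit$

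\begin{corollary}\label{cor:two}
A preference $u$ is aligned if there are a level $t$ and $0<\lambda\le\lambda'$ such that, in every state, $u-\lambda v$ is nondecreasing on $[0,t]$ and $u-\lambda'v$ is nondecreasing on $[t,L]$. In particular, $\UU^{\mathrm{KS}}\subseteq\UU^*$.
\end{corollary}

So Theorem~\ref{thm:robust} contains Theorem 1 of KS. The inclusion takes $\lambda=\lambda'$ to be the slope of $g$ at zero, a bound that also appears in Koh and Sanguanmoo (2026). Our proof settles the case without public learning too: if $\lb$ is deterministic, $\phi^*$ is learning-robust exactly when \eqref{eq:align} holds for scenarios with $C\equiv\lb$.

\subsection{A closed form}
Call a state \emph{good} if $u$ and $v$ are both strictly increasing there, and \emph{bad} if both are strictly decreasing. Let $\partial$ denote the derivative in the level when $\Ls$ is an interval, and the increment from $l$ to $l^+$ when $\Ls$ is finite.

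\begin{theorem}[Upside and downside]\label{thm:closed}
Suppose that every state is good or bad. Let $\Ls$ be finite, or an interval on which $u$ and $v$ are absolutely continuous. Then $u$ is aligned if and only if
\begin{equation}\label{eq:closed}
\big[u(\theta,c)-u(\theta,s)\big]\,|\partial v(\theta',s)|\ \ge\ \big[v(\theta,c)-v(\theta,s)\big]\,|\partial u(\theta',s)|
\end{equation}
for all good $\theta$, all bad $\theta'$, all $s$ (almost all, for an interval) and all $c>s$.
\end{theorem}

Only one kind of situation therefore matters. The firm is about to find out the truth, and must risk one more increment of harm to keep the remaining upside alive. If it takes this bet whenever society would, it can be trusted under every learning process.

\begin{example}[Impatience and liability]\label{ex:liab}
Let $\Ls$ be an interval, $v(1,l)=al$ and $v(0,l)=-bl$. The firm discounts at rate $\eta>0$ and bears a share $\beta\in(0,1]$ of the harm, so $\partial u(1,l)=ae^{-\eta l}$ and $\partial u(0,l)=-\beta be^{-\eta l}$. No such firm lies in $\UU^{\mathrm{KS}}$. By Theorem~\ref{thm:closed}, it is aligned if and only if
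\[
\beta\ \le\ \frac{1-e^{-\eta L}}{\eta L}.
\]
The threshold lies strictly between two natural guesses. Asking that the firm go further than society at each fixed belief requires only $\beta\le1$. Asking that $\partial u\ge\lambda(l)\,\partial v$ for a nondecreasing $\lambda$, in the manner of Quah and Strulovici, requires $\beta\le e^{-\eta L}$.\hfill$\diamondsuit$
\end{example}

\subsection{Dominance without regularity}

\begin{definition}[Diminishing returns]
The payoff $v$ has \emph{diminishing returns} if for each level $t<L$ there is a belief $\mu$ such that both $t$ and $t^+$ maximize $V(\mu,\cdot)$.
\end{definition}

This holds whenever $v(0,\cdot)$ is a concave function of $v(1,\cdot)$, since a supporting line supplies a belief on $\{0,1\}$. In particular it holds when these two payoffs are concave in the level, as in the CRRA specification of KS with risk aversion at least one.

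\begin{theorem}[Dominance]\label{thm:dom}
Suppose that (R1) holds and $v$ has diminishing returns.
\begin{itemize}
\item[(i)] A mechanism is dually-robust on $\UU^*$ if and only if, almost surely, it is infinite on $(\lb,L]$ and nonincreasing on $[0,\lb]$.
\item[(ii)] On $\UU^*$, the sandbox dominates every dually-robust mechanism that is not equivalent to it.
\end{itemize}
Both parts also hold for any subset of $\UU^*$ that contains the preferences of Corollary~\ref{cor:two}.
\end{theorem}

A mechanism dominating $\phi^*$ would itself be dually-robust. Hence $\phi^*$ is, up to equivalence, the only mechanism that is both dually-robust and undominated. KS need either regularity, or time-consistency and a finite technology space, to single it out.

\step{Step 1: Limit and option.} A robust tax is infinite beyond $\lb$ and lowest at $\lb$. On $\UU^{\mathrm{KS}}$ nothing more is required (KS, Proposition 1), so the tax may have humps.

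\step{Step 2: Humps trap patient firms.} Suppose that the tax rises just before a level $t<\lb$. Take a firm whose stake is small until $t$ and large afterwards, and whose belief makes going past $t$ slightly unprofitable. It will not run on to the limit to collect the lowest tax, so it quits before the hump. If the limit is close to $t$, the principal would rather it had gone all the way. So robustness rules out humps.

\step{Step 3: Subsidies only delay.} What remains is a subsidy for continuing. This postpones stops that the principal welcomes.\hfill$\diamondsuit$

\section{The importance of each hypothesis}\label{sec:sharp}

Theorem~\ref{thm:dom} uses diminishing returns, a domain larger than $\UU^{\mathrm{KS}}$, and public learning. None can be dropped. We begin with the first, which is exactly the right condition.

\begin{theorem}\label{thm:converse}
Let $\Theta=\{0,1\}$ and assume (R1) and (R2). Let $\Ls$ be finite, or an interval on which $v$ is $C^2$ with $\partial v$ nowhere zero. Then the conclusion of Theorem~\ref{thm:dom}(ii) holds if and only if $v$ has diminishing returns.
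\end{theorem}

Where returns increase, no aligned firm wants to enter the region for society's benefit and then halt inside it. A small hump placed there leaves the guarantee intact, and it deters some firms from harmful steps.

\begin{example}[The original domain]\label{ex:KS}
Let $\Ls=\{0,1,2,3\}$, $v(1,\cdot)=(0,2,3,4)$ and $v(0,\cdot)=(0,-1,-4,-9)$, so returns diminish. Assume (R1) and (R2). Let $\phi$ be zero at $0$ and at $\lb$, and infinite elsewhere. This all-or-nothing rule is dually-robust on $\UU^{\mathrm{KS}}$, and $\phi^*$ does not dominate it there.\hfill$\diamondsuit$
\end{example}

\begin{example}[No public learning]\label{ex:nolearn}
Let $\Ls=\{0,1,2\}$ and $v(1,l)=l=-v(0,l)$. Let $\G$ be trivial and $\Pr(\theta=1)\in(1/2,1)$, so $\lb=2$. Then $\phi=(0,+\infty,0)$ is dually-robust on $\UU^*$, and $\phi^*$ does not dominate it there.\hfill$\diamondsuit$
\end{example}

\section{Conclusion}

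Under rich public learning, the sandbox is robust for aligned firms and for no others. If returns diminish, it beats every other mechanism that is robust for all of these firms. For policy, Example~\ref{ex:liab} shows that liability and sandboxes interact: making an impatient firm bear the full harm destroys the guarantee, because it then abandons experiments that society wants finished.

Three limits remain. Our necessity proofs use firms with private information about future public signals, as those of KS do, and excluding such firms may admit more robust mechanisms. For limits that are random but not rich, we show only that alignment is sufficient. And our dominance result concerns adaptive taxes, and does not cover mechanisms that ask the firm for reports.

\begin{thebibliography}{99}\small
\bibitem{AGH} Alonso, R., T. Gan and J. Hu (2026). Robust delegation. arXiv:2612.19784.
\bibitem{BR} B\"auerle, N. and U. Rieder (2017). Partially observable risk-sensitive stopping problems in discrete time. arXiv:1703.09509.
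\bibitem{OL} de Oliveira, H. and R. Lamba (2025). Rationalizing dynamic choices. arXiv:2504.05251.
\bibitem{Fr} Frankel, A. (2014). Aligned delegation. \emph{American Economic Review} 104, 66--83.
\bibitem{KNW} Keller, G., V. Nov\'ak and T. Willems (2019). A note on optimal experimentation under risk aversion. \emph{Journal of Economic Theory} 179, 476--487.
\bibitem{KS} Koh, A. and S. Sanguanmoo (2024). Robust technology regulation. arXiv:2408.17398. Numbering follows the revised version with adaptive sandboxes.
\bibitem{KS2} Koh, A. and S. Sanguanmoo (2026). Technology speed limits. arXiv:2606.01424.
\bibitem{MR} Makris, M. and L. Renou (2023). Information design in multistage games. \emph{Theoretical Economics} 18. arXiv:2102.13482.
\bibitem{QS1} Quah, J. and B. Strulovici (2009). Comparative statics, informativeness, and the interval dominance order. \emph{Econometrica} 77, 1949--1992.
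\bibitem{QS2} Quah, J. and B. Strulovici (2013). Discounting, values, and decisions. \emph{Journal of Political Economy} 121, 896--939.
\end{thebibliography}

\appendix

\section{Proofs of results in Section \ref{sec:main}}

\subsection{Preliminaries and notation}\label{app:prelim}

Write $\|v\|:=\max|v|$, and let $e_\theta$ be the belief concentrated on $\theta$. Fix a countable dense set $\mathcal D\subseteq\Ls$ containing $0$, $L$ and both endpoints of every gap in $\Ls$. By the debut theorem, the first entry into a progressive set is a stopping level; we set it to $L$ if there is no entry.

\begin{lemma}[Existence and stability]\label{lem:exist}
Let $Y$ be a measurable process with upper semicontinuous paths and $\Ex\sup_lY_l^+<\infty$. Suppose that $J:=\sup_\tau\Ex Y_\tau>-\infty$, where $\tau\ge s$ ranges over the stopping levels of some filtration. Then there is a largest maximizer. If the maximizer is unique, every maximizing sequence converges to it in probability.
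\end{lemma}

\begin{proof}
Let $D(\tau):=J-\Ex Y_\tau\ge0$. Since $Y_{\tau\vee\sigma}+Y_{\tau\wedge\sigma}=Y_\tau+Y_\sigma$, both $D(\tau\vee\sigma)$ and $D(\tau\wedge\sigma)$ are at most $D(\tau)+D(\sigma)$. By Fatou's lemma, $D$ is lower semicontinuous under a.s.\ convergence. So $\sup_{n\ge k}\tau_n$ and $\inf_{n\ge k}\tau_n$ have shortfall at most $\sum_{n\ge k}D(\tau_n)$. If this series converges, $\limsup\tau_n$ and $\liminf\tau_n$ are maximizers. This gives existence and, by passing to subsequences, the last claim. Maximizers are closed under countable suprema, so one of them maximizes $\Ex\tau$, and it is the largest.
\end{proof}

\paragraph{Tests.}
A \emph{test} is a level $s$ together with a bounded, $\sigma(\theta)\vee\G_L$-measurable $Z\ge0$. If $s>0$, we require $Z=0$ on $\{\lb\le s\}$. For small $\varepsilon>0$, let $\F^\varepsilon$ add to $\G$, from level $s$ on, one signal $I\in\{0,1\}$ with $\Pr(I=1\mid\theta,\G_L)=\varepsilon Z$.

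Fix $u$ and a mechanism $\phi$ with $\phi_{\lb}$ integrable. A \emph{best reply} is a $\G$-stopping level $\sigma\ge s$ that maximizes $\Ex[Z(u_\sigma-\phi_\sigma)]$, with $0\cdot\infty=0$. A largest one exists by Lemma~\ref{lem:exist}. The \emph{score} of $\sigma$ is $\Ex[Z(v_\sigma-v_{\lb})]$. Let $\overline S$ and $\underline S$ be the supremum and infimum of the scores of best replies.

Call $\phi$ \emph{safe} for $u$ if, under every $\F$, every optimal $\tau$ satisfies $\Ex[v_\tau-v_{\lb}\mid\F_\tau]\ge0$. A safe mechanism is learning-robust.

\begin{lemma}[Rare news]\label{lem:rare}
(a) $W(\phi,\F^\varepsilon,u)\le V^*+\varepsilon\overline S+o(\varepsilon)$. In particular, $\overline S\ge0$ if $\phi$ is learning-robust for $u$.

(b) If $s=0$ and $\phi$ is safe for $u$, then $W(\phi,\F^\varepsilon,u)\ge V^*+\varepsilon\underline S$.
\end{lemma}

\begin{proof}
An $\F^\varepsilon$-stopping level is a pair $(\tau_0,\tau_1)$ of $\G$-stopping levels, one for each value of $I$, with $\tau_0\wedge s=\tau_1\wedge s$. For the agent's optimal pair,
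\begin{equation}\label{eq:rare}
W(\phi,\F^\varepsilon,u)=\Ex[v_{\tau_0}]+\varepsilon\,\Ex\big[Z\,\one\{\tau_0\ge s\}(v_{\tau_1}-v_{\tau_0})\big].
\end{equation}
Fix a best reply $\hat\sigma$. Let $\sigma$ equal $\tau_1$ on the $\G_s$-event $\{\tau_0\ge s\}$ and $\hat\sigma$ elsewhere. Then $\sigma$ is a best reply, for otherwise the agent would gain by replacing $\tau_1$ with $\hat\sigma$ on that event.

Suppose that $W\ge V^*+\varepsilon(\overline S+\eta)$ along a sequence $\varepsilon\to0$, for some $\eta>0$. Then $\Ex[v_{\tau_0}]\to V^*$, so $\tau_0\to\lb$ in probability by Lemma~\ref{lem:exist}. Hence $\Ex[Z\one\{\tau_0<s\}]\to0$, and the last expectation in \eqref{eq:rare} is the score of $\sigma$ plus $o(1)$. Since $\Ex[v_{\tau_0}]\le V^*$, this is a contradiction. This proves (a).

For (b), split $W-V^*=\Ex[v_\tau-v_{\lb}]$ according to the $\F^\varepsilon_0$-measurable signal $I$. The event $\{I=0\}$ contributes at least $0$ by safety. The event $\{I=1\}$ contributes $\varepsilon$ times the score of the best reply $\tau_1$.
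\end{proof}

Put $w:=\min_\theta\pi(\theta)>0$. Let $\mu$ be a belief, and let $z\ge0$ be $\G_L$-measurable with $z/w$ bounded. Then $z\otimes\mu:=z\,\mu(\theta)/\pi(\theta)$ is bounded, and
\[
\Ex[(z\otimes\mu)\,X_\theta]=\Ex\Big[z\sum_{\theta'}\mu(\theta')X_{\theta'}\Big]
\]
for $\G_L$-measurable variables $(X_{\theta'})$. Under this test, public paths are weighted by $z$, and the state is independent of them with law $\mu$.

\paragraph{The richness conditions.}
KS have two states and assume that, if the principal learns, her belief at any later level can be arbitrarily close to $e_0$ with positive conditional probability. Suppose that (R1) fails, so $\lb>t$ a.s.\ on a non-null event in $\G_r$. Choose $t'=t$ in the discrete case and $t'\in(r,t)$ in the continuous case. On that event, going from $t'$ to $\lb$ loses at least a fixed amount in state $0$ and gains at most $\|v\|$ in state $1$. Stopping at $t'$ when the belief is near $e_0$ would then improve on $\lb$, a contradiction.

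If $\Ls$ is finite, the principal stops when her belief is near $e_0$ and continues when it is near $e_1$. So both conditions hold if at every level she sees the vector $e_\theta$ plus independent Gaussian noise.

If $\Ls$ is an interval, let $v$ be $C^1$ with $\partial v(1,\cdot)>0>\partial v(0,\cdot)$. Suppose that, with small probability, a public warning arrives at a uniformly distributed level $T$. Let the state have a full-support law near $e_0$ in that case, and near $e_1$ if no warning ever arrives ($T=\infty$). The principal's expected marginal payoff is positive before $T$ and negative after it. So $\lb=T\wedge L$ uniquely, and both conditions hold.

\subsection{Comparative statics for stopping}

\begin{lemma}\label{lem:sens}
Let $u$ be aligned. Let $\phi$ be infinite on $(\lb,L]$ and nonincreasing on $[0,\lb]$. If $\tau$ is optimal for the agent under $\F$, and $\sigma$ is an $\F$-stopping level with $\tau\le\sigma\le\lb$, then $\Ex[v_\sigma-v_\tau\mid\F_\tau]\le0$. In particular, $\phi$ is safe for $u$.
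\end{lemma}

\begin{proof}
Clearly $\tau\le\lb$. For $r\in\mathcal D$, the stopping level $\tau^r:=(\tau\vee r)\wedge\sigma$ lies in $[\tau,\lb]$, so $\phi_{\tau^r}\le\phi_\tau$. The agent can switch to $\tau^r$ on any event in $\F_\tau$. Hence $\Ex[u_{\tau^r}-u_\tau\mid\F_\tau]\le0$ a.s., simultaneously for all $r\in\mathcal D$. A regular conditional law of $(\theta,\sigma)$ given $\F_\tau$ is therefore a.s.\ a scenario at the realized level $\tau$ with $F\le0$ on $\mathcal D$. By continuity $F\le0$ everywhere. Alignment gives $H(L)\le0$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:robust}}

Lemma~\ref{lem:sens} gives (i)$\Rightarrow$(iii). Integrating \eqref{eq:cert} against a scenario and letting $\varepsilon\to0$ gives (ii)$\Rightarrow$(i).

\step{Step 1: (i) implies (ii).} Fix $s$. Consider the convex cone of continuous functions on $\Theta\times[s,L]$ that lie below some finite sum of the kind in \eqref{eq:cert}. Statement (ii) says that $(\theta,c)\mapsto v(\theta,c)-v(\theta,s)$ lies in its uniform closure. If not, the Hahn--Banach and Riesz theorems give a signed measure $Q$ that is nonpositive on the cone and positive on this function. The cone contains all nonpositive functions, so $Q\ge0$. After normalization, $Q$ is a scenario violating \eqref{eq:align}.

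\step{Step 2: Embedding a scenario.} Now assume (R1) and (R2), and let a scenario $Q$ at $s$ violate \eqref{eq:align}. Mass on $\{C=s\}$ affects neither $F$ nor $H$, so we discard it and renormalize. After mixing in a small atom at $(\theta,C)=(0,L)$, we have
\begin{equation}\label{eq:strict}
F(r)<0\ \text{ for all }r>s,\qquad H(L)>0.
\end{equation}

For $\eta>0$, choose levels $s=t_0<\dots<t_m=L$ such that every level in $(t_{k-1},t_k]$ is within $\eta$ of $t_k$. Put $y_0:=\one\{\lb>s\}/\Pr(\lb>s)$ and
\[
y_k:=\frac{y_{k-1}\one\{\lb>t_k\}}{\Pr(\lb>t_k\mid\G_{t_{k-1}})}\quad(1\le k<m),\qquad
z_j:=\frac{y_{j-1}\one\{\lb\le t_j\}}{\Pr(\lb\le t_j\mid\G_{t_{j-1}})}\quad(1\le j\le m).
\]
By (R1) and (R2), each denominator is positive wherever the preceding $y$ is; elsewhere the ratio is set to zero. So $(y_k)$ is a martingale of mean one, $z_j$ vanishes unless $t_{j-1}<\lb\le t_j$, and $\Ex[z_j\mid\G_{t_k}]=y_k$ for $k<j$. With $\nu_j(\theta'):=Q(\theta=\theta',\,t_{j-1}<C\le t_j)$, define
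\[
\widetilde Z:=\sum_{j=1}^m z_j\,\nu_j(\theta)/\pi(\theta),
\]
which has mean one. Let $Z:=\widetilde Z\wedge N$, with $N$ so large that $\Ex[\widetilde Z-Z]\le\eta$. Then $(s,Z)$ is a test.

\step{Step 3: The sandbox fails the test.} Let $\sigma$ be a best reply under $\phi^*$. We may assume that $\sigma\le\lb$ on $\{\lb>s\}$. The numbers $\Ex[y_k\one\{\sigma\le t_k\}]$, $k<m$, are nondecreasing by the martingale property. So they equal $\Pr(R\le t_k)$ for some random grid point $R$. For $k<j$ they also equal $\Ex[z_j\one\{\sigma\le t_k\}]$. Hence, under the density $z_j$, the level $\sigma$ rounded up to the grid has the law of $R\wedge t_j$. By uniform continuity of payoffs,
\begin{gather*}
\Ex[Z(u_\sigma-u_s)]=\Ex F(R)+o(1),\qquad \Ex[Z(v_\sigma-v_s)]=\Ex H(R)+o(1),\\
\Ex[Z(v_{\lb}-v_s)]=H(L)+o(1),
\end{gather*}
as $\eta\to0$, uniformly in $\sigma$. The first left-hand side is nonnegative, since the agent can stop at $s$. By \eqref{eq:strict} and continuity of $F$, it follows that $R\to s$ in probability, so $\Ex H(R)\to0$, again uniformly. Thus $\overline S\to-H(L)<0$. By Lemma~\ref{lem:rare}(a), (iii) fails.\hfill$\square$

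\medskip
If $\lb$ is deterministic, the proof of safety in Lemma~\ref{lem:sens} uses only scenarios with $C\equiv\lb$. Conversely, suppose that such a scenario at $s<\lb$ violates \eqref{eq:align}. Mix a little of $e_0$ into its belief and call the result $\mu$. In the test $(s,w\otimes\mu)$ the only best reply is $s$, and its score is negative. This proves the claim after Corollary~\ref{cor:two}.

\begin{proof}[Proof of Corollary \ref{cor:two}]
For $s<t$, \eqref{eq:cert} holds with weight $1/\lambda-1/\lambda'$ on the level $t$ and weight $1/\lambda'$ on $L$. For $s\ge t$, use the second weight alone. If $u=g\circ v\in\UU^{\mathrm{KS}}$, let $\lambda>0$ be a subgradient of $g$ at $0$. Then $g(x)-\lambda x$ is nondecreasing as $x$ moves away from $0$ in either direction. So $u-\lambda v$ is nondecreasing in both states.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}

\step{Step 1: Necessity.} Suppose that \eqref{eq:closed} fails at $(\theta,\theta',s,c)$. In the interval case we may take all payoffs to be differentiable at $s$. Choose $\xi$ with
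\[
\frac{|\partial v(\theta',s)|}{v(\theta,c)-v(\theta,s)}<\xi<\frac{|\partial u(\theta',s)|}{u(\theta,c)-u(\theta,s)}.
\]
If $\Ls$ is finite, the scenario with atoms $(\theta,c)$ and $(\theta',s^+)$ at odds $\xi:1$ violates \eqref{eq:align}. If $\Ls$ is an interval, use atoms $(\theta,c)$ and $(\theta',s+\delta)$ at odds $\xi\delta:1$. Up to a positive factor,
\[
F(l)=\xi\delta\,[u(\theta,l\wedge c)-u(\theta,s)]-[u(\theta',s)-u(\theta',l\wedge(s+\delta))].
\]
For $l\le s+\delta$ this is $-(l-s)(|\partial u(\theta',s)|+o(1))$ as $\delta\to0$, uniformly in $l$. For $l\ge s+\delta$ it is at most $F(c)$. For small $\delta$, the choice of $\xi$ gives $F(c)<0$ and $H(L)>0$. So \eqref{eq:align} fails.

\step{Step 2: A discount function.} Assume \eqref{eq:closed} and fix $s<L$. For finite $\Ls$, read $\int_s^c\cdots\,dl$ as a sum over $s\le l<c$. For a good state $\theta$, write $x_l:=u(\theta,l)$, and let $\Gamma$ be the least concave majorant of the points $(x_l,v(\theta,l))$, $l\ge s$. It is continuous and nondecreasing, and $\Gamma(x_s)=v(\theta,s)$. Let $\kappa_\theta(l)$ be its right derivative at $x_l$, for $s\le l<L$. Then $\kappa_\theta\ge0$ is nonincreasing, and
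\begin{equation}\label{eq:good}
\int_s^c\kappa_\theta(l)\,\partial u(\theta,l)\,dl=\Gamma(x_c)-\Gamma(x_s)\ge v(\theta,c)-v(\theta,s).
\end{equation}
Moreover,
\[
\kappa_\theta(l)\le K:=\sup_{c>l}\frac{v(\theta,c)-v(\theta,l)}{x_c-x_l}.
\]
Otherwise, replacing $\Gamma(x)$ by $\min\{\Gamma(x),\Gamma(x_l)+K(x-x_l)\}$ for $x\ge x_l$ would give a smaller concave majorant. Let $\kappa$ be the maximum of $\kappa_\theta$ over good states. It is nonincreasing. By \eqref{eq:closed}, for every bad $\theta'$ and (almost) every $l$,
\begin{equation}\label{eq:bad}
\kappa(l)\,|\partial u(\theta',l)|\le|\partial v(\theta',l)|.
\end{equation}

\step{Step 3: Sufficiency.} Take a scenario at $s$ with $F\le0$. Let $r_y:=\inf\{l\ge s:\kappa(l)\le y\}\wedge L$. By Fubini's theorem, for every $N$,
\[
\Ex_Q\int_s^C(\kappa(l)\wedge N)\,\partial u(\theta,l)\,dl=\int_0^NF(r_y)\,dy\le0.
\]
In a bad state, the inner integral is at least $v(\theta,C)-v(\theta,s)$ by \eqref{eq:bad}. In a good state it increases with $N$, and its limit is at least this amount by \eqref{eq:good}. Monotone convergence gives $H(L)\le0$.\hfill$\square$

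\subsection{Proof of Theorem \ref{thm:dom}}

The ``if'' direction of (i) is Lemma~\ref{lem:sens}. For the converse, let $\phi$ be learning-robust for all the preferences in Corollary~\ref{cor:two}. Under $\F=\G$ the agent must stop at $\lb$, so $\phi_{\lb}$ is integrable. By Lemma~\ref{lem:rare}(a), $\overline S\ge0$ for every test and each of these preferences. All tests below have $s=0$. Steps 1 and 2 reprove, in our setting, the necessity part of Proposition 1 of KS.

\step{Step 1: The tax is infinite beyond $\lb$.} Otherwise, for some $N$, the closed set $\{l\ge\lb+1/N:\phi_l\le N\}$ is nonempty on a non-null event $E$. Let $\sigma$ be the first entry into this set. Put $z:=w\one_E/\Ex[w\one_E]$ and $c:=\Ex[z(v(0,\lb)-v(0,\sigma))]>0$. Let $\mu:=(1-\xi)e_0+\xi e_1$, where $\xi>0$ satisfies $2\xi\|v\|<(1-\xi)c$.

Use the test $z\otimes\mu$ and the preference $u:=v+A\one\{\theta=1\}v$. A best reply $\tau$ is at least as good as $\tau\vee\sigma$, so
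\[
A\xi\,\Ex\big[z\,(v(1,\tau\vee\sigma)-v(1,\tau))\big]\le2\|v\|+\Ex\big[z\,(N+\sup\nolimits_l\phi_l^-)\big].
\]
As $A\to\infty$, therefore, $(\sigma-\tau)^+\to0$ in probability under the density $z$, uniformly over best replies. Hence $\overline S\le-(1-\xi)c+2\xi\|v\|+o(1)<0$, a contradiction.

\step{Step 2: The tax is lowest at $\lb$.} Otherwise $E:=\{\min_l\phi_l\le q<\phi_{\lb}\}$ is non-null for some $q\in\mathbb Q$. Use the test $Z:=\one_E\one\{\theta=1\}$ and $u:=\delta v$. Stopping when $\phi$ first falls to $q$ or below costs strictly less expected tax than stopping at $\lb$. So $\lb$ is not a best reply for small $\delta>0$. On $\{Z>0\}$, the largest best reply is then at most $\lb$, and is smaller with positive probability. Since $v(1,\cdot)$ is strictly increasing, $\overline S<0$, a contradiction.

\step{Step 3: Locating a hump.} Suppose that, with positive probability, $\phi$ is not nonincreasing on $[0,\lb]$. By Step 2, on such a path there are $l<l'<\lb$ and rationals $q,q'$ with $\phi_l<q<q'<\phi_{l'}$. If $l'$ has an immediate predecessor, call it $r$ and put $t=l'$. If not, lower semicontinuity gives $r<t$ in $\mathcal D\cap(l,l')$ with $\phi>q'$ on $(r,t]$. There are only countably many choices. So for some fixed $r<t<L$ and $q<q'$, the $\G_t$-event
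\[
E^0:=\Big\{\lb>t,\ \ \min_{l\le r}\phi_l\le q,\ \ \phi_l>q'\text{ for all }l\in(r,t]\Big\}
\]
is non-null. For $M>0$ define
\begin{align*}
E_A&:=\Big\{r<\lb\le t,\ \ v(1,\lb)-v(1,r)\ge1/M,\ \ \min_{l\le t}\phi_l\ge-M\Big\},\\
E&:=E^0\cap\Big\{\min_{l\le t}\phi_l\ge-M\Big\}\cap\big\{\Pr(E_A\mid\G_r)>0\big\}.
\end{align*}
As $M\to\infty$, $E_A$ increases to $\{r<\lb\le t\}$. By (R1) we can therefore fix $M$ with $\Pr(E)>0$. Note that $q+M\ge0$. Next fix $\alpha\in(0,1)$ so small that
\[
x:=1-\frac{q+M}{(1-\alpha)(q'+M)}>0,\qquad\text{and put}\quad\zeta:=\frac{\alpha x}{4M}.
\]

\step{Step 4: The trap.} By diminishing returns, some belief makes both $t$ and $t^+$ optimal. Mix a little of $e_0$ into it and call the result $\mu$. Take $t':=t^+$ if $t^+>t$, and otherwise take a level $t'>t$ close to $t$. If the perturbation is small enough and $t'$ is close enough, then
\begin{equation}\label{eq:zeta}
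V(\mu,c)\ge\max_lV(\mu,l)-\zeta\qquad\text{for all }c\in(t,t'].
\end{equation}
The continuous function $d(l):=V(\mu,l\wedge t)-V(\mu,l)$ is zero for $l\le t$. It is positive for $l>t$ because $v(0,\cdot)$ is strictly decreasing.

The event $E_B:=E\cap\{\lb\le t'\}$ is non-null by (R1). Define
\[
z_A:=k\,w\one_{E_A}\,\Ex[w\one_{E_B}\mid\G_r],\qquad z_B:=k\,w\one_{E_B}\,\Ex[w\one_{E_A}\mid\G_r].
\]
These have the same conditional expectation given $\G_r$, and $z_B>0$ on $E_B$. So one constant $k>0$ gives both mean one, and they then induce the same law on $\G_r$. Use the test
\[
Z:=\alpha\,(z_A\otimes e_1)+(1-\alpha)\,(z_B\otimes\mu)
\]
and the preference
\begin{equation}\label{eq:patient}
u^{t,n}(\theta,l):=\tfrac1n\,v(\theta,l\wedge t)+n\,[v(\theta,l)-v(\theta,l\wedge t)],
\end{equation}
which is covered by Corollary~\ref{cor:two}.

\step{Step 5: The agent quits before the hump.} The $\G_r$-event $\{\min_{l\le r}\phi_l\le q\}$ has probability one under $z_B$, and hence under $z_A$. So the agent can stop by $r$ and pay at most $q$. Compare this with a best reply $\tau$, which satisfies $\tau\le\lb\le t$ on $\{z_A>0\}$. We get
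\begin{equation}\label{eq:trap}
\alpha\,\Ex[z_A(\phi_\tau+M)]+(1-\alpha)\,\Ex\big[z_B(\phi_\tau+M+n\,d(\tau))\big]\le q+M+2\|v\|/n.
\end{equation}
The first term is nonnegative, and so is the second integrand on $\{\tau\le r\}$.

Let $m_n:=\inf_{l>r}(\phi_l+n\,d(l))$. On $E_B$, the tax exceeds $q'$ on $(r,t]$ and, by lower semicontinuity, in a neighborhood of $t$. Beyond that neighborhood, $n\,d\to\infty$ uniformly and $\phi$ is bounded below. So $(q'-m_n)^+\to0$ on $E_B$, and it is dominated by $|q'|+\sup_l\phi_l^-$. Thus \eqref{eq:trap} gives
\[
(1-\alpha)(q'+M)\,\Ex[z_B\one\{\tau>r\}]\le q+M+o(1)
\]
as $n\to\infty$, uniformly in $\tau$. Since $\{\tau\le r\}\in\G_r$, for large $n$ every best reply satisfies
\[
\Ex[z_A\one\{\tau\le r\}]=\Ex[z_B\one\{\tau\le r\}]\ge x/2.
\]
On $\{z_A>0\}$ we have $v(1,\tau)-v(1,\lb)\le-\one\{\tau\le r\}/M$. On $\{z_B>0\}$ we have $V(\mu,\tau)-V(\mu,\lb)\le\zeta$ by \eqref{eq:zeta}. Hence $\overline S\le-\alpha x/(2M)+\zeta<0$. This contradiction proves (i).

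\step{Step 6: Dominance.} Let $\phi$ be as in (i), and fix $\F$ and an aligned $u$. Let $\tau^*$ and $\tau$ be the agent's largest optimal levels under $\phi^*$ and $\phi$. Optimality of $\tau^*$ gives
\[
\Ex[u_{\tau\vee\tau^*}-u_\tau]=\Ex[u_{\tau^*}-u_{\tau\wedge\tau^*}]\ge0,
\]
and $\phi_{\tau\vee\tau^*}\le\phi_\tau$. So $\tau\vee\tau^*$ is optimal under $\phi$, and $\tau^*\le\tau\le\lb$. Lemma~\ref{lem:sens}, applied to $\phi^*$, gives
\begin{equation}\label{eq:dom}
\Ex[v_\tau-v_{\tau^*}\mid\F_{\tau^*}]\le0.
\end{equation}
Thus $W(\phi,\F,u)\le W(\phi^*,\F,u)$.

If $\phi$ is not equivalent to $\phi^*$, then $\Ex[(\phi_0-\phi_{\lb})\one\{\theta=0\}]>0$. Let the agent learn $\theta$ at level $0$, and take $u=\delta v$. On $\{\theta=0\}$ we have $\tau^*=0$. For small $\delta$, always stopping at $0$ there is worse under $\phi$ than going to $\lb$, so $\Pr(\theta=0,\tau>0)>0$. The principal therefore loses strictly on $\{\theta=0\}$, and weakly on its complement by \eqref{eq:dom}. This proves (ii).

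Only preferences from Corollary~\ref{cor:two} were used for necessity and strictness. This proves the last sentence of the theorem.\hfill$\square$

\section{Proofs of results in Section \ref{sec:sharp}}

\subsection{Proof of Theorem \ref{thm:converse}}

Theorem~\ref{thm:dom} gives one direction. Suppose that returns do not diminish, and put $\rho(l):=|\partial v(0,l)|/\partial v(1,l)$. If $\rho$ were nondecreasing, the belief with odds $\mu(1)/\mu(0)=\rho(t)$ would make $t$ and $t^+$ optimal. So it is not. Hence there are levels $a<b$, with $(a,b)$ nonempty, and $\gamma>0$ such that
\begin{equation}\label{eq:incr}
\rho(l)-\rho(r)\ge\gamma\,(r-l)\qquad\text{for }a\le l\le r<b.
\end{equation}
Let $h(l):=\max\{0,\min(l-a,b-l)\}$. For a constant $M\ge2L$ to be chosen, define
\[
\phi_l:=M+h(l)\ \text{ for }l<\lb,\qquad\phi_{\lb}:=0,\qquad\phi_l:=+\infty\ \text{ for }l>\lb.
\]

\step{Step 1: $\phi$ is safe for every aligned $u$.} In any scenario at $s$, and for $s\le r\le c$,
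\begin{equation}\label{eq:local}
F\le F(r)\text{ on }[r,c]\quad\Longrightarrow\quad H(c)\le H(r).
\end{equation}
This is \eqref{eq:align} at level $r$ with the deadline $(C\wedge c)\vee r$.

Let $\tau$ be optimal under $\phi$, so $\tau\le\lb$. On $\{\tau<\lb\}$, consider the scenario at $s=\tau$ given by the conditional law $Q$ of $(\theta,\lb)$. The deviations used in Lemma~\ref{lem:sens} give
\begin{equation}\label{eq:dev}
F(r)\le(M+h(r))\,Q(C>r)-M-h(s)
\end{equation}
for $r\in\mathcal D\cap(s,L]$, and then for all $r>s$ by right-continuity. We must show that $H(L)\le0$.

Suppose not. By alignment, a maximizer $r$ of $F$ has $F(r)>0$. Then \eqref{eq:dev} gives $h(r)>h(s)$, so $r\in(a,b)$. Put $s':=s\vee a<r$. Since $h(s)=h(s')$ and $h$ is $1$-Lipschitz, \eqref{eq:dev} also gives
\[
\delta:=Q(C\le r)\le(r-s')/M\le1/2.
\]
Moreover $F\le0$ on $[s,s']$ by \eqref{eq:dev}, so $H(s')\le0$ by \eqref{eq:local}. Applying \eqref{eq:local} at $r$ gives $H(c)\le H(r)$ for all $c\ge r$. In particular,
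\begin{equation}\label{eq:gain}
H(r)\ge H(L)>0\ge H(s').
\end{equation}

Let $n_\theta(l):=Q(\{\theta\}\times(l,L])$, which is right-continuous. With the summation convention for finite $\Ls$,
\[
H(c)=\int_s^c\big[n_1(l)-\rho(l)\,n_0(l)\big]\,\partial v(1,l)\,dl.
\]
Since $H\le H(r)$ to the right of $r$, we have $n_1(r)\le\rho(r)n_0(r)$. Together with $n_0(r)+n_1(r)=1-\delta\ge1/2$, this gives $n_0(r)\ge c_0:=1/(2+2\max\rho)$. For $l\in[s',r)$ we have $n_1(l)\le n_1(r)+\delta$ and $n_0(l)\ge n_0(r)$. So by \eqref{eq:incr},
\[
n_1(l)-\rho(l)\,n_0(l)\le\delta-\gamma c_0\,(r-l).
\]
Integrating over $[s',r)$ yields
\[
H(r)-H(s')\le(c_1/M-c_2)\,(r-s')^2,
\]
where $c_1,c_2>0$ depend only on $v$, $\gamma$ and $\Ls$. For $M>c_1/c_2$ this contradicts \eqref{eq:gain}. So $\phi$ is safe for every aligned $u$, and is dually-robust on $\UU^*$.

\step{Step 2: $\phi^*$ does not dominate $\phi$.} Fix $t\in(a,b)$. By (R2) there is a level $t'>t$ with $\Pr(\lb\ge t')>0$. Choose $\mu$ with $0<\mu(1)/\mu(0)<\min\rho$, so that $V(\mu,\cdot)$ is strictly decreasing. At level $0$, use the test $(w\one\{\lb\ge t'\})\otimes\mu$ and the preference
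\[
u(\theta,l):=u^{t,n}(\theta,l)+\tfrac An\,\one\{\theta=1\}\,v(1,l\wedge t),
\]
with $u^{t,n}$ as in \eqref{eq:patient}. It is aligned by Corollary~\ref{cor:two}. Fix $A$ so large that $U(l):=\sum_\theta\mu(\theta)u(\theta,l)$ is strictly increasing on $[0,t]$. Since $U$ is strictly decreasing on $[t,L]$, every best reply under $\phi^*$ equals $t$ on $\{\lb\ge t'\}$.

Under $\phi$, stopping at $0$ yields $-M$ on this event. For large $n$, every level $l\ge t$ yields strictly less on every path. Indeed, near $t$ the tax is at least $M+h(t)/2$ while $U\le O(1/n)$, and further out the tax is nonnegative while $U\to-\infty$ uniformly. On $[0,t]$ the net payoff $U-M-h$ is deterministic. So best replies take values in its set of maximizers, a compact subset of $[0,t)$.

Because $V(\mu,\cdot)$ is strictly decreasing, $\underline S$ under $\phi$ exceeds $\overline S$ under $\phi^*$. By Lemma~\ref{lem:rare}, $W(\phi,\F^\varepsilon,u)>W(\phi^*,\F^\varepsilon,u)$ for small $\varepsilon$.\hfill$\square$

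\subsection{Proofs for Examples \ref{ex:KS} and \ref{ex:nolearn}}

In Example~\ref{ex:KS}, an agent who stops at $0<\lb$ has $\Ex[u_{\lb}\mid\F_0]\le0$. For $u\in\UU^{\mathrm{KS}}$ we have $u\ge\lambda v$ for some $\lambda>0$, so $\Ex[v_{\lb}\mid\F_0]\le0$. Thus $\phi$ is safe.

Now take $u(1,\cdot)=4v(1,\cdot)$ and $u(0,\cdot)=v(0,\cdot)$, which lies in $\UU^{\mathrm{KS}}$. Use the test $(w\one\{\lb=2\})\otimes\mu$ at level $0$, with $\mu(1)=1/5$. The agent's payoffs at levels $0,1,2$ are $0,\ 4/5,\ -4/5$. He stops at $1$ under $\phi^*$ and at $0$ under $\phi$. Since $V(\mu,1)=-2/5<0$, Lemma~\ref{lem:rare} shows that $\phi$ does strictly better for small $\varepsilon$.

In Example~\ref{ex:nolearn}, the principal gains from each step when $\mu(1)>1/2$. By \eqref{eq:align} with one-step deadlines, so does every aligned agent. He therefore stops at $0$ only if $\mu(1)\le1/2$, and $\phi$ is safe.

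Now take $u(1,\cdot)=(0,4,8)$ and $u(0,\cdot)=(0,-1,-5)$. This is aligned because $u-4v$ is nondecreasing. Let a signal at level $0$ move the probability of state $1$ to either $1$ or $1/3$. In the first case both mechanisms lead to level $2$. In the second the agent's payoffs are $0,\ 2/3,\ -2/3$, so he stops at $1$ under $\phi^*$ and at $0$ under $\phi$. The principal then gets $-1/3$ and $0$ respectively, so $\phi$ does strictly better.\hfill$\square$

\end{document}
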